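\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hm}{\mathcal{H}^{m-1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Jac}{\mathcal{J}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\TGV}{\mathrm{TGV}}
\newcommand{\nsTGV}{\mathrm{nsTGV}}
\newcommand{\ICTV}{\mathrm{ICTV}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\diam}{diam}

\title{Jump set containment under geometric regularisation:\\
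a proof by second differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Valkonen states that a solution $u$ of a denoising problem with
data $f$ satisfies $\Hm(J_u\setminus J_f)=0$ when the regulariser is partially
double-Lipschitz comparable. We give a short proof. We test the optimality
condition with a second difference along a smooth flow and sum by parts. This
bounds the integral of a non-negative function, which a new jump would make too
large. Our statement includes a density condition that the original proof uses
tacitly, and we show by an example that the theorem is false without it. The
same argument proves the containment for total generalised variation (TGV) of
every order, with no assumption on the auxiliary variables. For TGV with an
$L^p$ fidelity, $1<p\le2$, it does not need $u$ to be locally bounded either.
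\end{abstract}

\section{Introduction}

Given an image $f$, a fidelity $\phi$ and a convex regulariser $R$, consider
\begin{equation}\label{P}\tag{P}
  \min_{u\in\BV(\Omega)}\ \int_\Omega\phi(u-f)\,dx+R(u).
\end{equation}
A solution $u$ has no edges of its own making if the jump sets satisfy
\begin{equation}\label{J}\tag{J}
  \Hm(J_u\setminus J_f)=0.
\end{equation}
Valkonen \cite[Theorem 3.2]{V2} derives \eqref{J} from \emph{partial
double-Lipschitz comparability}. In outline, this asks for a function
$v\in W^{1,1}(\Omega)$ such that
\[
  R(\gamma_\#(u-v)+v)+R(\gamma'_\#(u-v)+v)-2R(u)
  \le R^a\,T_{\gamma,\gamma'}|D(u-v)|(\cl U)+\text{remainder}
\]
for pairs of transformations $\gamma,\gamma'$ of a small set $U$. The factor
$T_{\gamma,\gamma'}$ is of second order when the two act in opposite
directions. Our aim is a short proof of this theorem.

For total variation (TV), \eqref{J} is due to Caselles, Chambolle and Novaga
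\cite{CCN}, who use level sets. The idea of moving the jump both ways is
Valkonen's \cite{V1}. The simplest form of that method known to us, and the
work closest to ours, is by Chambolle and {\L}asica \cite{CL}. They assume $R$
differentiable along inner variations, and also treat vector-valued images and
the heights of jumps. Their hypothesis has no counterpart of $v$ or of the
remainder. Both proofs adapt the transformation to a graph carrying the jump
and mix the transformed solution with the original. They then expand the
fidelity once for each direction of motion, estimating separately the part of
$Du$ that lies off the graph.

These steps can be avoided. To see why, suppose that $R$ is invariant under
translations of the whole space, and let $\Delta$ be a difference with step
$s$. By convexity, averaging two opposite translates of $u$ does not increase
$R$. The optimality condition and a summation by parts then give
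\[
  \int\Delta\phi'(u-f)\,\Delta u\,dx\le0,
  \quad\text{that is,}\quad
  \int\Delta\phi'(u-f)\,\Delta(u-f)\,dx\le-\int\Delta\phi'(u-f)\,\Delta f\,dx.
\]
The integrand on the left of the last inequality is non-negative, so everything
away from the jump can be discarded. A jump of $u-f$ contributes an amount of
order $s$, and the right-hand side cannot match this unless $f$ jumps too. Our
proof localises this computation with a single bump function. It is an instance
of Nirenberg's method of difference quotients \cite{N}. That such quotients
detect jumps is also well known; see Poliakovsky \cite{Po}.

Averaging has a second benefit. For total generalised variation (TGV,
\cite{BKP}), the property \eqref{J} is obtained in \cite{V2} only under
unverified conditions on the auxiliary vector field. It is proved in \cite{CL}
for a smoothed functional, and left open for TGV itself. The obstruction is a
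first-order error inside a non-differentiable norm. In the average of two
opposite deformations this error cancels before the norm is taken. We thus
obtain \eqref{J} for TGV of all orders, which to our knowledge is new.

One hypothesis of \cite{V2} needs a correction. The function $v$ is there only
required to be approximately continuous at the point under study, whereas the
proof uses that $|Dv|$ has zero $(m-1)$-density at that point. We assume zero
lower density, which holds in every application in \cite{V2}.

After collecting standard facts in Section~\ref{sec:prelim}, we state and prove
the theorem in Section~\ref{sec:main}. That section is independent of the later
ones. We treat TGV and its relatives in Section~\ref{sec:reg}, show in
Section~\ref{sec:example} that the uncorrected statement is false, and conclude
in Section~\ref{sec:conclusion}.

\section{Notations and useful facts}\label{sec:prelim}

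\subsection{Basic notations}

The domain $\Omega\subset\R^m$ is bounded and has Lipschitz boundary. Vectors
and tensors carry the Euclidean (Frobenius) norm $|\cdot|$. For a measure $\mu$
we put $\|\mu\|:=|\mu|(\Omega)$ and
\[
  \Theta^*(\mu;x):=\limsup_{r\searrow0}\frac{|\mu|(B(x,r))}{r^{m-1}},\qquad
  \Theta_*(\mu;x):=\liminf_{r\searrow0}\frac{|\mu|(B(x,r))}{r^{m-1}}.
\]
The orthogonal projection onto $z^\perp$ is $P_z^\perp$. A \emph{Lipschitz
graph} is a set $\Gamma=\{y+f_\Gamma(y)z_\Gamma\mid y\in V_\Gamma\}$, with
$z_\Gamma$ a unit vector, $V_\Gamma\subset z_\Gamma^\perp$ open and $f_\Gamma$
Lipschitz. Thus $P_{z_\Gamma}^\perp$ is bi-Lipschitz on $\Gamma$. For a
transformation $\gamma$, the columns of $\nabla\gamma$ are the gradients of its
components, $\Jac\gamma:=|\det\nabla\gamma|$, and
$\gamma_\#q:=q\circ\gamma^{-1}$. The constant $C$ may change from line to line.

\subsection{Functions of bounded variation}

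We identify $q\in\BV(\Omega)$ with its precise representative, and write $S_q$
and $J_q$ for its approximate discontinuity set and jump set. We use four
textbook facts from \cite{AFP}, in which $\Gamma\subset\Omega$ is any Lipschitz
graph.
\begin{itemize}
\item[(B1)] Countably many Lipschitz graphs in $\Omega$ cover $\Hm$-almost all
  of $J_q$, and $\Hm(S_q\setminus J_q)=0$ (Theorem 3.78).
\item[(B2)] $\Theta^*(Dq;x)$ is finite for $\Hm$-a.e.\ $x\in\Omega$, and zero
  for $\Hm$-a.e.\ $x\in\Gamma\setminus J_q$ (equations (2.40) and (2.41),
  together with $|Dq|(\Gamma\setminus J_q)=0$).
\item[(B3)] For $\Hm$-a.e.\ $y\in\Gamma\cap J_q$, the two limits
  $\lim_{s\searrow0}q(y\pm sz_\Gamma)$ exist and differ (Theorem 3.108).
\item[(B4)] On a ball $B\subset\Omega$ there are smooth $q^i\to q$ in $L^1(B)$
  with $|Dq^i|(B)\to|Dq|(B)$ (Theorem 3.9).
\end{itemize}

\section{Problem statement}\label{sec:main}

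\subsection{Admissible regularisation functionals and fidelities}

We recall the setting of \cite[Section 3.1]{V2}.

\begin{definition}
A functional $R:\BV(\Omega)\to\R$ is \emph{admissible} if it is convex and
weak* lower semicontinuous, and $\|Du\|\le C(1+\|u\|_{L^1}+R(u))$ for all $u$.
\end{definition}

We take $R$ finite on $\BV(\Omega)$ because \eqref{eq:comp} below subtracts
$R(u)$ and is imposed for every $u\in\BV(\Omega)$. The coercivity bound will
not be used.

\begin{definition}
For $U\subset\Omega$ open and $|z|=1$, the class $\F(\Omega,U,z)$ consists of
the bi-Lipschitz maps $\gamma$ of $\Omega$ onto itself that are the identity
outside $U$ and satisfy $P_z^\perp\gamma(x)=P_z^\perp x$. Put
$A_\gamma:=\Jac\gamma\,(\nabla\gamma)^{-1}$ and
\[
  N_\gamma:=\sup_x\|(\nabla\gamma)^{-1}-I\|^2+\sup_x|\Jac\gamma-1|^2+M_\gamma^2,
  \qquad
  M_\gamma:=\sup_{q,\,U'}\frac{\|\gamma_\#q-q\|_{L^1}}{\diam(U')\,|Dq|(U')}.
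\]
Here $q\in\BV(\Omega)$, and $U'$ runs over the open sets outside which $\gamma$
is the identity. The \emph{comparison constant} of a pair is
\[
  T_{\gamma,\gamma'}:=\sup_{x,\,|e|=1}\bigl(|A_\gamma e|+|A_{\gamma'}e|-2\bigr)
  +\sup_x|\Jac\gamma+\Jac\gamma'-2|+N_\gamma+N_{\gamma'}.
\]
\end{definition}

\begin{definition}\label{def:comp}
The functional $R$ is \emph{partially double-Lipschitz comparable for $u$ at
$x_0$ in the direction $z$} if there are $R^a>0$ and $v\in W^{1,1}(\Omega)$
with
\begin{equation}\label{eq:density}
  \Theta_*(Dv;x_0)=0
\end{equation}
and the following property. For each $\epsilon>0$ there is $r_0>0$ such that
\begin{multline}\label{eq:comp}
  R(\gamma_\#(u-v)+v)+R(\gamma'_\#(u-v)+v)-2R(u)\\
  \le R^aT_{\gamma,\gamma'}|D(u-v)|(\cl U)
  +(T_{\gamma,\gamma'}^{1/2}+r)\,\epsilon r^m
\end{multline}
for all $0<r<r_0$, $U\subset B(x_0,r)$ and $\gamma,\gamma'\in\F(\Omega,U,z)$
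with $T_{\gamma,\gamma'}<1$.
\end{definition}

\begin{remark}\label{rem:density}
In \cite[Definition 3.4]{V2} one finds $x_0\notin S_v$ in place of
\eqref{eq:density}. The proof there, however, applies \cite[Lemma 3.3]{V2} to
$u-v$ at $x_0$. This requires $|D(u-v)|$, like $|Du|$, to have density zero at
$x_0$ off a Lipschitz graph, and hence $\Theta^*(Dv;x_0)=0$. So
\eqref{eq:density} asks no more than that proof uses, and by
Proposition~\ref{prop:example} it cannot be omitted. It is automatic when
$\nabla v$ is bounded near $x_0$. By (B2), it holds $\Hm$-a.e.\ on every graph
when $v$ does not depend on $x_0$. These two cases cover all the functions $v$
constructed in \cite{V2}.
\end{remark}

\begin{assumption}\label{ass:comp}
$R$ is admissible. For every $u\in\BV(\Omega)$ and every Lipschitz graph
$\Gamma\subset\Omega$, it is partially double-Lipschitz comparable for $u$ in
the direction $z_\Gamma$ at $\Hm$-a.e.\ point of $\Gamma$.
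\end{assumption}

\begin{definition}
An even convex function $\phi:\R\to[0,\infty)$ with $\phi(0)=0$ is
\emph{$p$-increasing} if there is $C_\phi>0$ with
$\phi(a)-\phi(b)\le C_\phi(a-b)a^{p-1}$ for all $a,b\ge0$.
\end{definition}

The inequality says that $C_\phi a^{p-1}$ is a subgradient of $\phi$ at each
$a>0$. Therefore $\phi(a)=C_\phi|a|^p/p$. In particular, for $p>1$ the
derivative $\phi'$ is continuous and strictly increasing.

\subsection{Jump set containment}

\begin{theorem}\label{thm:main}
Let $\phi$ be $p$-increasing with $1<p<\infty$, and let $R$ satisfy
Assumption~\ref{ass:comp}. If $f,u\in\BV(\Omega)\cap L^\infty_\loc(\Omega)$ and
$u$ solves \eqref{P}, then $\Hm(J_u\setminus J_f)=0$.
\end{theorem}

Fix a smooth $\eta:\R^m\to[0,1]$ that equals $1$ on $B(0,1/2)$ and is positive
exactly on $B(0,1)$. Given a unit vector $z$ and a ball
$B_r:=B(x_0,r)\Subset\Omega$, let $\gamma_t$ be the flow of the vector field
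\[
  X(x):=r\,\eta\bigl((x-x_0)/r\bigr)\,z.
\]
Then $\gamma_t\in\F(\Omega,B_r,z)$ and $\gamma_t^{-1}=\gamma_{-t}$. On
$B_{r/4}$ we have $\gamma_t(x)=x+trz$ for $0\le t\le1/4$. We write
\[
  \Delta q:=q\circ\gamma_t-q,\qquad
  \bar q:=\tfrac12(q\circ\gamma_t+q\circ\gamma_{-t}),\qquad
  g:=u-f,\qquad \xi:=\phi'(g).
\]
The proof compares an upper and a lower bound for
\[
  Q(t,r):=\int_{B_r}\Delta\xi\,\Delta g\,dx,
\]
whose integrand is non-negative because $\phi'$ is increasing. We first record
three elementary properties of the flow.

\begin{lemma}\label{lem:flow}
For $0<|t|\le1$ and $q\in\BV(B_r)$, with $C$ independent of $t$, $r$ and $q$,
\[
  |\Jac\gamma_t-1|\le C|t|,\qquad
  \int_{B_r}|\Delta q|\,dx\le C|t|r\,|Dq|(B_r),\qquad
  T_{\gamma_t,\gamma_{-t}}\le Ct^2.
\]
\end{lemma}

\begin{proof}
The matrix $\nabla\gamma_t(x)$ is a fixed smooth function of $t$ and
$(x-x_0)/r$. It is invertible, and equals $I$ if $t=0$ or $x\notin B_r$. Hence
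$\Jac\gamma_t$, $(\nabla\gamma_t)^{-1}$ and $|A_{\gamma_t}e|$, for $|e|=1$,
have uniformly bounded first and second derivatives in $t$. Taylor's formula at
$t=0$ gives the first estimate, and bounds by $Ct^2$ every term of
$T_{\gamma_t,\gamma_{-t}}$ other than $M_{\gamma_{\pm t}}^2$.

For smooth $q$, the second estimate follows by integrating
$\Delta q=\int_0^t(X\cdot\nabla q)\circ\gamma_s\,ds$, since $|X|\le r$. It
extends to $\BV$ by (B4). Finally, $\gamma_{\pm t}$ moves every point of $B_r$,
so each $U'$ in the definition of $M_{\gamma_{\pm t}}$ contains $B_r$. The
second estimate then gives $M_{\gamma_{\pm t}}\le C|t|$.
\end{proof}

\begin{lemma}[Upper bound]\label{lem:upper}
Let $R$ be admissible, $f\in\BV(\Omega)\cap L^\infty_\loc(\Omega)$, and let $u$
solve \eqref{P}. Put $q:=u-v$ with $v\in W^{1,1}(\Omega)$, and suppose that
$v=0$ or that $u$ is bounded on $B_r$. Then for $0<t\le1$,
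\begin{equation}\label{eq:upper}
  Q(t,r)\le2\bigl[R(u+\bar q-q)-R(u)\bigr]
  +Ct\int_{B_r}|\xi\circ\gamma_t|\,|\Delta q|\,dx
  +\int_{B_r}|\Delta\xi|\,|\Delta(f-v)|\,dx.
\end{equation}
\end{lemma}

\begin{proof}
Comparison of $u$ with $f$ in \eqref{P} shows that $g\in L^p(\Omega)$, so
$\xi\in L^{p'}(\Omega)$. Suppose first that $v$ is bounded. Then
$\psi:=\bar q-q$ lies in $L^p\cap\BV$ and vanishes outside $B_r$. Compare $u$
with $u+\theta\psi$, use the convexity of $R$, and let $\theta\searrow0$. This
gives
\[
  -\int\xi\psi\,dx\le R(u+\psi)-R(u).
\]
The substitution $x\mapsto\gamma_t(x)$ turns
$\int\xi\,(q\circ\gamma_{-t}-q)\,dx$ into
$-\int(\xi\circ\gamma_t)\,\Delta q\,\Jac\gamma_t\,dx$. Therefore
\[
  -2\int\xi\psi\,dx=\int\Delta\xi\,\Delta q\,dx
  +\int(\Jac\gamma_t-1)(\xi\circ\gamma_t)\,\Delta q\,dx.
\]
As $q=g+(f-v)$ and $|\Jac\gamma_t-1|\le Ct$, we obtain \eqref{eq:upper}.

If $v$ is unbounded, apply this to its truncations, which converge to $v$ in
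$W^{1,1}(\Omega)$. The integrals converge because $\xi$ is now bounded on
$B_r$. The term with $R$ converges because a finite, convex, lower
semicontinuous function on a Banach space, here $\BV(\Omega)$, is continuous
\cite[Chapter I, Corollary 2.5]{ET}.
\end{proof}

\begin{lemma}[Lower bound]\label{lem:lower}
Let $g\in\BV(\Omega)$, let $\Gamma\subset\Omega$ be a Lipschitz graph, and take
$z=z_\Gamma$. For $\Hm$-a.e.\ $x_0\in\Gamma\cap J_g$ there is $c>0$ such that
\begin{equation}\label{eq:lower}
  Q(t,r)\ge c\,t\,r^m\qquad(0<t,r<c).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Gamma_n$ be the set of those $y\in\Gamma$ for which
\[
  \bigl[\xi(y+az)-\xi(y-bz)\bigr]\bigl[g(y+az)-g(y-bz)\bigr]\ge1/n
  \qquad\text{for all } a,b\in(0,1/n).
\]
Since $\phi'$ is continuous and strictly increasing, (B3) shows that the sets
$\Gamma_n$ cover almost all of $\Gamma\cap J_g$. By Lebesgue's density theorem
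in $z^\perp$, almost every $x_0\in\Gamma_n$ has a constant $c_0>0$ with
\[
  \Hm\bigl(P_z^\perp(\Gamma_n\cap B_{r/8})\bigr)\ge c_0r^{m-1}
  \qquad\text{for all small } r.
\]
(Outer measure suffices here and below, so $\Gamma_n$ need not be measurable.)
Let $t<1/8$ and $tr<1/n$. For $y\in\Gamma_n\cap B_{r/8}$ and $0<b<tr$, the
point $x=y-bz$ lies in $B_{r/4}$. Thus $\gamma_t(x)=y+(tr-b)z$, and
$\Delta\xi\,\Delta g\ge1/n$ at $x$. The integrand is non-negative everywhere,
so Fubini's theorem gives $Q(t,r)\ge c_0r^{m-1}\cdot tr/n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If the claim fails, then by (B1) some Lipschitz graph $\Gamma\subset\Omega$
meets $J_u\setminus S_f\subset J_g$ in a set of positive measure. Take
$z=z_\Gamma$. We choose $x_0$ in this set so that \eqref{eq:lower} holds,
Definition~\ref{def:comp} supplies a function $v$, and, by (B2),
$\Theta^*(Du;x_0)<\infty$ and $\Theta^*(Df;x_0)=0$. With $q:=u-v$, condition
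\eqref{eq:density} gives a sequence of radii $r\searrow0$ along which
\[
  |Dq|(\cl B_r)\le Cr^{m-1},\qquad |D(f-v)|(B_r)=o(r^{m-1}).
\]
Fix $\delta\in(0,1)$, and set $t:=\delta r$ and $\epsilon:=\delta^2$. The
function $u+\bar q-q$ is the mean of the two functions
$(\gamma_{\pm t})_\#q+v$. For small $r$, convexity, \eqref{eq:comp} and
Lemma~\ref{lem:flow} therefore yield
\[
  2\bigl[R(u+\bar q-q)-R(u)\bigr]
  \le Ct^2r^{m-1}+(Ct+r)\delta^2r^m\le C\delta\,tr^m,
\]
with $C$ independent of $\delta$. Since $\xi$ is bounded near $x_0$,
Lemma~\ref{lem:flow} bounds the other two terms of \eqref{eq:upper} by
$Ct^2r^m$ and $o(tr^m)$. Divide \eqref{eq:upper} by $tr^m$, use
\eqref{eq:lower}, and let $r\searrow0$. We get $c\le C\delta$, which is false
for small $\delta$.
\end{proof}

\begin{remark}
As $u$ and $f$ are locally bounded, this proof works for every strictly convex
fidelity $\phi\ge0$ of class $C^1$. It uses comparability only at the solution
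$u$. If $v$ is bounded near $x_0$, then $R$ may also take the value $+\infty$,
provided that the minimum in \eqref{P} is finite.
\end{remark}

\section{Higher-order regularisers}\label{sec:reg}

For concrete regularisers we need not verify \eqref{eq:comp} at all. It is
easier to estimate $R(\bar u)$ directly, with $r$ fixed and $t\searrow0$.
Throughout this section we make the following assumption.

\begin{assumption}\label{ass:data}
The fidelity is $p$-increasing with $1<p<\infty$, the data satisfy
$f\in\BV(\Omega)\cap L^\infty_\loc(\Omega)$, and $u$ solves \eqref{P}. If
$p>2$, then also $u\in L^\infty_\loc(\Omega)$.
\end{assumption}

\begin{proposition}\label{prop:criterion}
Let $R:\BV(\Omega)\to\R$ be convex. Suppose that there are
$w\in\BV_\loc(\Omega;\R^m)$ and $C>0$ such that, for every $z$ and every ball
$B_r\Subset\Omega$,
\begin{equation}\label{eq:criterion}
  R(\bar u)\le R(u)+Ctr\,|Dw|(B_r)+o(t)\qquad\text{as } t\searrow0.
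\end{equation}
Then $\Hm\bigl(J_u\setminus(J_f\cup J_w)\bigr)=0$.
\end{proposition}

\begin{proof}
Otherwise we find, as before, a point $x_0$ and a direction $z$ for which
\eqref{eq:lower} holds and $\Theta^*(Df;x_0)=\Theta^*(Dw;x_0)=0$. We apply
\eqref{eq:upper} with $v=0$; in this case its proof used only the convexity of
$R$. The second term is at most
$Ct\|\xi\|_{L^{p'}}\|\Delta u\|_{L^p(B_r)}=o(t)$. For the third we claim that
\[
  |\Delta\xi|\,|\Delta f|\le\tfrac12\Delta\xi\,\Delta g+C|\Delta f|
  \quad\text{on } B_r,
\]
with $C$ independent of $t$ and of small $r$. Where $|\Delta g|\ge2|\Delta f|$,
the first term on the right suffices. Elsewhere $\Delta g$ is bounded, since
$f$ is. Then $\Delta\xi$ is bounded as well: for $p\le2$ because $\phi'$ is
H\"older continuous on $\R$, and for $p>2$ because $g$ is locally bounded. This
proves the claim. Absorbing $Q/2$ and using Lemma~\ref{lem:flow}, we obtain
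\[
  \tfrac12c\,tr^m\le\tfrac12Q(t,r)\le Ctr\,(|Df|+|Dw|)(B_r)+o(t).
\]
Divide by $tr^m$, and let first $t$ and then $r$ tend to zero. This gives
$c\le0$, a contradiction.
\end{proof}

\subsection{Total generalised variation}

Let $E$ denote the symmetrised distributional gradient. For $k\ge1$ and weights
$\alpha_\ell>0$,
\begin{equation}\label{eq:tgv}
  \TGV^k(u)=\min\sum_{\ell=1}^k\alpha_\ell\|Ew_{\ell-1}-w_\ell\|,
  \qquad w_0=u,\quad w_k=0.
\end{equation}
The minimum is over symmetric $\ell$-tensor fields $w_\ell\in L^1$,
$0<\ell<k$, and it is attained for every $u\in\BV(\Omega)$; see \cite{BrV} for
$k=2$ and \cite{BH} in general. Thus $\TGV^1=\alpha_1\TV$ and
$\TGV^2(u)=\min_w\alpha_1\|Du-w\|+\alpha_2\|Ew\|$.

\begin{theorem}\label{thm:tgv}
Under Assumption~\ref{ass:data} with $R=\TGV^k$, we have
$\Hm(J_u\setminus J_f)=0$.
\end{theorem}

We deform the auxiliary fields along with $u$. No novelty is claimed for this
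step; compare the treatment of smoothed TGV in \cite{CL}. What matters is that
we then average. For an $\ell$-tensor field $w$, define
\[
  (\gamma_t^*w)_{i_1\dots i_\ell}:=\sum_{j_1,\dots,j_\ell}
  \partial_{i_1}\gamma_t^{j_1}\cdots\partial_{i_\ell}\gamma_t^{j_\ell}\;
  w_{j_1\dots j_\ell}\circ\gamma_t,
  \qquad
  \bar w:=\tfrac12(\gamma_t^*w+\gamma_{-t}^*w).
\]
For scalars this is the earlier average. The pullback $\gamma_t^*$ commutes
with symmetrisation and extends continuously to distributions.

\begin{lemma}\label{lem:average}
Fix $B_r$ and $z$, and let $t\searrow0$.
\begin{itemize}
\item[(i)] Every finite tensor-valued measure $\mu$ satisfies
  $\|\bar\mu\|\le\|\mu\|+O(t^2)$.
\item[(ii)] For every tensor field $w\in L^1$, the distributions
  $D\bar w-\overline{Dw}$ and $E\bar w-\overline{Ew}$ are functions with $L^1$
  norm $o(t)$. They vanish if $w$ is scalar.
\end{itemize}
\end{lemma}

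\begin{proof}
(i) Write $\mu=\sigma|\mu|$ with $|\sigma|=1$. A change of variables gives
\[
  \|\gamma_t^*\mu\|=\int_\Omega|L_t(y)\sigma(y)|\,d|\mu|(y),\qquad
  L_t(y):=\Jac\gamma_{-t}(y)\,
  \bigl[\nabla\gamma_t(\gamma_{-t}(y))\bigr]^{\otimes\ell}.
\]
The linear map $L_t(y)$ is invertible and smooth in $(t,y)$, and is the
identity if $t=0$ or $y\notin B_r$. Hence $t\mapsto|L_t(y)\sigma(y)|$ has a
uniformly bounded second derivative for $|t|\le1$. It follows that
$\|\gamma_t^*\mu\|+\|\gamma_{-t}^*\mu\|\le2\|\mu\|+O(t^2)$, and the triangle
inequality gives (i).

(ii) The product and chain rules give
\[
  D(\gamma_t^*w)=\gamma_t^*(Dw)+K_t\,(w\circ\gamma_t),
\]
first for smooth $w$ and then, by density, in distributions. The linear map
$K_t(x)$ collects the terms in which a factor $\partial_i\gamma_t^j$ is
differentiated, so it is absent for scalar $w$. It is smooth in $(t,x)$, and
vanishes if $t=0$ or $x\notin B_r$. Thus $K_t=tK+O(t^2)$ uniformly, with $K$
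bounded, and
\[
  \|D\bar w-\overline{Dw}\|_{L^1}
  \le Ct\,\|w\circ\gamma_t-w\circ\gamma_{-t}\|_{L^1}+Ct^2\|w\|_{L^1}=o(t).
\]
Symmetrising gives the statement for $E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tgv}]
Let the fields $w_\ell$ attain the minimum in \eqref{eq:tgv} for $u$. Their
averages $\bar w_\ell$ compete in \eqref{eq:tgv} for $\bar u$. By
Lemma~\ref{lem:average},
\[
  \|E\bar w_{\ell-1}-\bar w_\ell\|
  \le\bigl\|\overline{Ew_{\ell-1}-w_\ell}\bigr\|+o(t)
  \le\|Ew_{\ell-1}-w_\ell\|+o(t).
\]
So $\TGV^k(\bar u)\le\TGV^k(u)+o(t)$, and Proposition~\ref{prop:criterion}
applies with $w=0$.
\end{proof}

\subsection{Variants of $\TGV^2$ and infimal convolution TV}

The remaining regularisers of \cite[Section 4]{V2} have the form
\begin{equation}\label{eq:psi}
  R(u)=\inf_{w\in L^1(\Omega;\R^m)}\alpha\|Du-w\|+\Psi(w),
\end{equation}
with $\Psi$ convex and proper; we take $\Psi\ge0$. The choice
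$\Psi(w)=\beta\|Dw\|$ gives the non-symmetric variant $\nsTGV^2$. Restricting
this $\Psi$ to gradients gives the infimal convolution $\ICTV$ of
\cite{ChLi}. The choice $\Psi(w)=\beta\|Ew\|_{L^s}$ on $W_0^{1,s}$, with
$1<s<\infty$, gives $\TGV_0^{2,s}$. In these three cases the infimum is
attained. Indeed, minimising sequences are bounded in $\BV$ in the first two,
and in $W_0^{1,s}$ in the third by Korn's inequality.

\begin{proposition}
Let Assumption~\ref{ass:data} hold with $R$ as in \eqref{eq:psi}. If the
infimum for $u$ is attained at $w\in\BV_\loc(\Omega;\R^m)$, then
$\Hm(J_u\setminus(J_f\cup J_w))=0$. If $R$ is $\nsTGV^2$, $\ICTV$ or
$\TGV_0^{2,s}$, then $\Hm(J_u\setminus J_f)=0$.
\end{proposition}

\begin{proof}
For the first claim we keep $w$ as the competitor for $\bar u$. Since
$D\bar u-w=\overline{Du-w}+(\bar w-w)$, Lemma~\ref{lem:average}(i) gives
$R(\bar u)\le R(u)+\alpha\|\bar w-w\|_{L^1}+O(t^2)$. Moreover
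\[
  \bar w-w=\tfrac12\sum_\pm\nabla\gamma_{\pm t}\,(w\circ\gamma_{\pm t}-w)
  +\bigl(\tfrac12(\nabla\gamma_t+\nabla\gamma_{-t})-I\bigr)w.
\]
By Lemma~\ref{lem:flow} this has $L^1$ norm at most $Ctr|Dw|(B_r)+O(t^2)$, so
\eqref{eq:criterion} holds. This also settles $\TGV_0^{2,s}$, for which $w$ is
a Sobolev function and $\Hm(J_w)=0$. For $\nsTGV^2$ we repeat the proof of
Theorem~\ref{thm:tgv} with $D$ in place of $E$. The same works for $\ICTV$,
because $w=\nabla v$ implies $\bar w=\nabla\bar v$.
\end{proof}

\section{Necessity of the density condition}\label{sec:example}

We now justify the correction made in Remark~\ref{rem:density}. If $v$ is
constant in the direction $z$, it drops out of the left-hand side of
\eqref{eq:comp}. By oscillating, it can still make the right-hand side large.

\begin{proposition}\label{prop:example}
Let $\Omega=(-1,1)^3$, $h=\chi_{\{x_1>0\}}$ and
$R(u)=\|Du\|+2\|u-h\|_{L^1}$. Then $R$ satisfies Assumption~\ref{ass:comp} with
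\eqref{eq:density} replaced by $x_0\notin S_v$. Yet $u=h$ solves \eqref{P} for
$f=0$ and $\phi(a)=a^2/2$, so \eqref{J} fails.
\end{proposition}

\begin{proof}
Testing $Du$ with $(1-|x_1|)e_1$ gives
$\|Du\|\ge\int u\operatorname{sign}x_1\,dx$, with equality for $u=h$. Hence
$\|Du\|\ge\|Dh\|-\|u-h\|_{L^1}$. Also $u^2/2\ge h^2/2-|u-h|$. Together these
show that $h$ solves \eqref{P}. Clearly $R$ is admissible.

To prove comparability, fix $u\in\BV(\Omega)$, a direction $z$, and a point
$x_0$ with $\Theta^*(Du;x_0)<\infty$. By (B2) this excludes only an
$\mathcal H^2$-null set. Put $\varrho(x):=|P_z^\perp(x-x_0)|$, and let
$\nabla u$ be the density of the absolutely continuous part of $Du$. Choose
$0<\delta_n<1/(4n^2)$ so small that the disjoint shells
$Z_n:=\{|\varrho-1/n|<\delta_n\}\cap\Omega$ satisfy
$\int_{Z_n}|\nabla u|\,dx\le2^{-n}$. Define
\[
  v:=\sum_{n\ge1}n^{-1/2}\max\bigl\{0,\,1-|\varrho-1/n|/\delta_n\bigr\}.
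\]
The $n$th term has variation $O(n^{-3/2})$, so $v\in W^{1,1}(\Omega)$. As $v$
is continuous, $x_0\notin S_v$. We need two estimates for $U\subset B_r$ and
small $r$.

First, $Dv$ is absolutely continuous and concentrated on the shells, and only
shells with $n>3/(4r)$ meet $\cl B_r$. Hence
\begin{equation}\label{eq:ex1}
  |Du|(\cl U)\le|D(u-v)|(\cl U)+o(r^4).
\end{equation}
Second, fix $\kappa\in(0,1)$ and suppose that $U$ contains a ball of radius
$\kappa r$. That ball contains one of radius $\kappa r/4$ on which
$\kappa r/4\le\varrho\le r$. In this range the radii $1/n$ are at most $r^2$
apart, and $n^{-1/2}\ge(\kappa r/4)^{1/2}$. So at least $c_\kappa/r$ shells
cross the smaller ball, each in an area of at least $c_\kappa r^2$. Thus
$|Dv|(U)\ge c'_\kappa r^{3/2}$. Since $|Du|(B_r)\le Cr^2$, for small $r$ we get
\begin{equation}\label{eq:ex2}
  |D(u-v)|(U)\ge\tfrac12c'_\kappa r^{3/2}.
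\end{equation}

Let now $\gamma,\gamma'\in\F(\Omega,U,z)$ with $T:=T_{\gamma,\gamma'}<1$. Both
pushforwards fix $v$, so the left-hand side of \eqref{eq:comp} is
$R(\gamma_\#u)+R(\gamma'_\#u)-2R(u)$. For the total variation it is proved in
\cite[Section 4]{V1} that
\[
  \|D\gamma_\#u\|+\|D\gamma'_\#u\|-2\|Du\|\le CT\,|Du|(\cl U).
\]
By \eqref{eq:ex1}, this is at most $CT|D(u-v)|(\cl U)+o(r^4)$.

For the $L^1$ term, let $d\le r$ be the inradius of $U$. The map
$x\mapsto\gamma^{-1}(x)-x$ is $T^{1/2}$-Lipschitz and vanishes outside $U$. So
$\gamma^{-1}$ moves points by at most $T^{1/2}d$, along chords of $B_r$
parallel to $z$. Integrating over these chords gives
$\|\gamma_\#u-u\|_{L^1}\le2T^{1/2}d\,|Du|(B_r)$, and likewise for $\gamma'$.
The $L^1$ term thus contributes at most $C_1T^{1/2}d\,r^2$, where $C_1\ge1$
depends only on $u$ and $x_0$.

Given $\epsilon\in(0,1)$, take $\kappa:=\epsilon/C_1$. If $d\le\kappa r$, this
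contribution is at most $T^{1/2}\epsilon r^3$. If $d>\kappa r$, then by Young's
inequality and \eqref{eq:ex2} it is, for small $r$, at most
\[
  C_1T^{1/2}r^3\le T\,C_1^2r^2/\epsilon+\epsilon r^4/4
  \le T\,|D(u-v)|(U)+\epsilon r^4/4.
\]
In both cases \eqref{eq:comp} follows, with $R^a$ independent of $\epsilon$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Jump set containment follows from a summation by parts, the monotonicity of
$\phi'$, and a crude lower bound on the lines that cross a jump. The regulariser
enters only through its value at the average of two opposite deformations of
the solution. For TGV that value is easy to estimate, and for $1<p\le2$ the
containment holds for all data in $\BV(\Omega)\cap L^\infty_\loc(\Omega)$. We
have not determined whether the local boundedness of $u$ can be dropped from
Theorem~\ref{thm:tgv} when $p>2$. Nor do we know whether the failure exhibited
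in Section~\ref{sec:example} for $m=3$ can also occur for $m=2$.

\end{document}
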